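# Critical density of long-range links for wave propagation on small-world networks of excitable elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider FitzHugh–Nagumo elements on a Newman–Watts network with $N$ nodes, coupling range $R$, coupling strength $D\ge R$ and $n$ random long-range links. We prove that a localized excitation dies out, except with exponentially small probability, once $n$ is large compared with $N/\sqrt{qD}+N/D$, where $q=R(R+1)(2R+1)/6$. For a slow inhibitor we prove matching lower bounds in both limiting regimes. For $D\gg q$ the critical number of links is of order $N/\sqrt{qD}$, which is below the known mean-field estimate by a factor of order $R^3$. For $D\ll q$ it tends to $(1-\beta^2/3)N/(2D)$, where $\beta$ is the threshold parameter.

## 1 Introduction

Chains of excitable elements serve as simple models of signal transmission in neural and cardiac tissue. A few random long-range links turn such a chain into a small-world network [1]. These links can sustain activity, but in large numbers they suppress it [2, 3].

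For the FitzHugh–Nagumo model, Isele and Schöll [4] studied this suppression numerically and replaced the links by a mean-field term. They estimated that waves cease to exist above

$$n_0=\tfrac12\,\sigma_{\max}\,qL,\qquad L=\frac{N}{\sqrt{qD}},\qquad q=\sum_{r=1}^R r^2, \tag{1}$$

with $\sigma_{\max}\approx0.247$ for $\beta=1.1$ and $\varepsilon=0.04$. They also observed that the simulated transition depends mainly on $n/L$, and that the estimate deteriorates as $R$ grows. Related studies treat a single long-range link [5], and trees and random networks [6].

Rigorous results are available for deterministic geometries. Jimbo and Morita [7] found the sharp condition for a scalar bistable front to pass a junction. General metric graphs are treated in [8] and periodic trees in [9]. Sufficient conditions for blocking in FitzHugh–Nagumo cables are given in [10, 11]. We are not aware of a proof of a critical link density for the FitzHugh–Nagumo small-world network.

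Here we work directly with the random network and replace Eq. (1) by the scale

$$L+N/D .$$

Theorem 1 proves propagation failure above this scale for all $\beta>1$ and $\varepsilon\le1$, including the values used in [4]. Theorems 2 and 4 show, for small fixed $\varepsilon$, that each term is sharp in the regime where it dominates. Theorem 3 justifies the mean-field equation of [4] for $D\ll q$, with a corrected coefficient.

Section 2 introduces the model and two facts about scalar fronts. Section 3 treats failure and propagation on the small-world network, and section 4 the mean-field limit. Section 5 summarizes the results and their limitations.

## 2 Model

### 2.1 Dynamics

The equations are

$$\dot u_i=u_i-\frac{u_i^3}{3}-v_i+D\sum_j\mathcal A_{ij}(u_j-u_i),\qquad \dot v_i=\varepsilon(u_i+\beta).$$

Each of the $N>2R$ nodes on a ring is linked to $R$ neighbors on either side. In addition there are $n$ *shortcuts*, whose $2n$ ends are independent and uniformly distributed. Repeated links count with multiplicity.

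We place node $i$ at $x_i=ih$ on a circle of length $L=Nh$ and set

$$h=\frac1{\sqrt{qD}},\qquad g=Dh=\sqrt{\frac Dq},\qquad \rho=\frac{2n}{L},\qquad \sigma=\rho g=\frac{2nD}{N}.$$

Thus $\rho$ is the density of shortcut ends and $g$ is the conductance of one link. Throughout, $\beta>1$, $0<\varepsilon\le1$, $D\ge R$ and $L\ge1$.

The deviations from rest, $w=u+\beta$ and $z=v+\beta-\beta^3/3$, obey

$$\dot w=-Aw+f(w)-z,\qquad \dot z=\varepsilon w, \tag{2}$$

where

$$f(w)=-aw+P(w),\qquad P(w)=\beta w^2-w^3/3,\qquad a=\beta^2-1 .$$

The matrix $A=A_0+S$ consists of a ring part and a shortcut part, both positive semidefinite. We call node $i$ *excited* if $u_i>0$, that is, $w_i>\beta$. With $\delta=a/(4\beta)$,

$$f'\le1,\qquad P\ge0\ \text{ for } w\le0,\qquad P\le0\ \text{ for } w\ge3\beta,\qquad |P|\le \tfrac a2|w|\ \text{ for }|w|\le\delta. \tag{3}$$

For given $z$, the first equation in (2) obeys the comparison principle. The pair $(|w|,|z|)$ is a subsolution of the cooperative system $\dot p=-Ap+p+r$, $\dot r=p$. Hence, if $\Psi>0$ satisfies $-A\Psi\le C\Psi$ with $C\ge0$, and $|w|,|z|\le\Psi$ initially, then

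$$|w|,|z|\le e^{(C+2)t}\,\Psi. \tag{4}$$

We use the scalar product $\langle\varphi,\psi\rangle=h\sum_i\varphi_i\psi_i$ with norm $\|\cdot\|$, so that $\langle\varphi,A\varphi\rangle=g\sum_{\rm links}(\varphi_i-\varphi_j)^2$. The energy $E=\|w\|^2+\|z\|^2/\varepsilon$ satisfies

$$\tfrac12\dot E=-\langle w,Aw\rangle+\langle w,f(w)\rangle. \tag{5}$$

### 2.2 The ring at high coupling strength

For smooth $\varphi$, Taylor's formula shows that $-A_0\varphi(x)$ is a weighted average of $\varphi''$ over $[x-Rh,x+Rh]$. From $\max(R,R^3/3)\le q\le R^3$ and $D\ge R$ we get

$$gR\ge1,\qquad Rh=\frac{R}{qg}\le\min\Big(\frac1g,\,3g\Big). \tag{6}$$

The eigenvalues of $A_0$ are $\omega_k=2D\sum_{r=1}^R(1-\cos rkh)$, with $k\in(2\pi/L)\mathbb Z$ and $-\pi<kh\le\pi$. If $|kh|\le\pi/R$, then $\omega_k\ge4k^2/\pi^2$. Otherwise $\sum_{r=-R}^R\cos rkh\le\pi/|kh|<R$, so $\omega_k\ge DR$.

Let $\|\varphi\|_{\pm1}^2=\langle\varphi,(1+A_0)^{\pm1}\varphi\rangle$, and let $\mathbf e_i$ equal $1/h$ at node $i$ and zero elsewhere. Summing over the two groups of modes gives

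$$\|\mathbf e_i\|_{-1}^2=\frac1L\sum_k\frac1{1+\omega_k}\le\frac1L+\frac\pi4+\frac1{gR}\le3 .$$

The same sum with the factor $\min(4,k^2|x_i-x_j|^2)$ bounds $\|\mathbf e_i-\mathbf e_j\|_{-1}^2$. Therefore

$$\|\varphi\|_\infty^2\le3\|\varphi\|_1^2,\qquad |\varphi_i-\varphi_j|^2\le C\Big(|x_i-x_j|+\frac1{gR}\Big)\|\varphi\|_1^2. \tag{7}$$

Since $(1+A_0)^{-1}$ has nonnegative entries, we also have $\|\mathbf e_i-\mathbf e_j\|_{-1}^2\le6$.

### 2.3 Traveling fronts in the continuum limit

We need two properties of the scalar equation

$$W_t=W_{xx}+f(W). \tag{8}$$

The proofs use the classical comparison methods of [12, 13]. In this subsection $a$ may be any number with $\beta^2-1\le a<2\beta^2/3$. Then $f=w(w-w_1)(w_2-w)/3$ with $\delta<w_1<\beta$ and $w_2>2\beta$. The primitive $F(w)=\int_0^wf$ satisfies $F(2\beta)=\beta f(2\beta)>0$.

The stationary solution with maximum $2\beta$ therefore reaches zero on both sides. We denote by $\ell_0$ the length of this positive arch.

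The *star* consists of four half-lines joined at one point. At this point $W$ is continuous and its outward derivatives sum to zero. For four arms, the condition of [7] for a front to pass is

$$F(w_2)+8F(w_1)>0. \tag{9}$$

With $\kappa=w_1/w_2$ it reads $1-2\kappa>8\kappa^3(2-\kappa)$. For $a=\beta^2-1$ it holds whenever $1<\beta\le1.4$. The first lemma is the form of this known criterion that we need.

**Lemma 1.** *Let $W\ge0$ solve (8) on the line, or on the star if (9) holds. Suppose that initially $W\ge2\beta$ on an interval of length $\ell_0$, contained in one arm in the case of the star. Then $\liminf_{t\to\infty}W\ge w_2$ at every point.*

*Proof.* The arch, extended by zero, is a stationary subsolution. The solution starting from it stays below $W$ and increases to a stationary state $V\le w_2$.

On each arm, $H=V_x^2/2+F(V)$ is constant. An orbit with $H>0$ and $H\ne F(w_2)$ leaves $[0,w_2]$ in both directions. Hence each arm has $H\le0$ or $H=F(w_2)$. On the stimulated arm $H\ge F(2\beta)>0$, so $H=F(w_2)$. On the line this forces $V\equiv w_2$.

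On the star, the other three arms carry the same profile, with constant $H'$. If $V_0$ is the value at the junction, the derivative condition gives

$$F(w_2)-F(V_0)=9\,(H'-F(V_0)).$$

Since $F(V_0)\ge F(w_1)$, Eq. (9) excludes $H'\le0$. Thus $H'=F(w_2)$, $V_0=w_2$ and $V\equiv w_2$. ∎

The second lemma says that a front regains a fixed width, however much it has been spread out.

**Lemma 2.** *There is $b>0$, depending only on $f$, with the following property. Let $W\ge0$ be a bounded solution of (8) for $x\ge x_*$, $t>0$. Assume that $W\le Ce^{Ct-\mu x}$ for some $C,\mu>0$, and that $\liminf_{t\to\infty}W(t,x_*)\ge w_2$. Then there are pairs $(T,X)$, with both entries arbitrarily large, such that*

$$W(T,\cdot)>2\beta\ \text{ on }[X-\ell_0,X],\qquad W\le\delta/4\ \text{ for } t\le T,\ x\ge X+b. \tag{10}$$

*Proof.* There is $m\in(2\beta,w_2)$ such that every solution $0\le V\le w_2$ on $\mathbb R\times\mathbb R$ with $V(0,0)=m$ has $V(0,\cdot)>2\beta$ on $[-\ell_0,0]$. Otherwise a limit with $m\to w_2$ would contradict the strong maximum principle.

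Let $p_0(u)=u(w_2-u)/\sqrt6$. Then $p_0'+f/p_0=c$, where $c=(w_2-2w_1)/\sqrt6$ is the front speed. Put

$$p=p_0-\nu e^{ku},\qquad k=1+\frac4{w_2-m}.$$

Choose $\nu\in(0,c)$ so small that $p(\delta/4)>0$ and $p\ge p_0/2$ on $[w_1,m]$. The concave function $p$ has a zero $u_0\in(0,\delta/4)$ and is positive on $(u_0,m]$. There

$$p'+\frac fp=c-\nu e^{ku}\Big(k-\frac f{pp_0}\Big)\le c-\nu=:c',$$

because $f\le0$ below $w_1$, while $f/(pp_0)\le2f/p_0^2\le k-1$ on $[w_1,m]$.

Let $U'=-p(U)$ with $U(0)=m$. Then $U$ decreases to $u_0$, and $U(x-y-c't)$ is a supersolution for $x\ge y+c't$. Define $b$ by $U(b)=\delta/4$.

For large $y$, let $T$ be the first time at which $W(t,y+c't)=m$, and put $X=y+c'T$. To see that $T$ is finite, subtract a small positive constant from $f$. The resulting cubic has a front of speed greater than $c'$, joining a state in $(m,w_2)$ to a negative state. From some time on, $W(t,x_*)$ exceeds the upper state. A translate of this front then stays below $W$ and overtakes the line $x=y+c't$.

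For large $y$ we have $W\le u_0$ initially on $x\ge y$. Comparison gives $W\le U(x-y-c't)$ for $x\ge y+c't$ and $t\le T$. This is the second part of (10).

The exponential bound implies $T\to\infty$ as $y\to\infty$. Every limit of $W(T+\cdot,X+\cdot)$ is therefore a bounded solution on $\mathbb R\times\mathbb R$. It is at most $w_2$, by comparison with $\dot V=f(V)$. The choice of $m$ now gives the first part of (10) for large $y$. ∎

## 3 Waves on small-world networks

### 3.1 Setup

As in [4], the initial state is chosen independently of the shortcuts. Let $f_T$ be the probability that some node is excited at some time $t\ge T$. The fraction of sustained activity in [4] is likewise measured over a finite horizon, $T=6000$.

A *stimulus* is an initial state $w_i=\varphi(x_i)$, $z_i=0$, where $\varphi\ge0$ is a fixed smooth function of compact support. It is *wide* if $\varphi\ge2\beta$ on $[-\ell_0,0]$.

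A shortcut with ends $i,j$ contributes $g(\varphi_i-\varphi_j)(\mathbf e_i-\mathbf e_j)$ to $S\varphi$. These $n$ contributions are independent, and $\mathbb E(\varphi_i-\varphi_j)^2\le2\|\varphi\|^2/L$. Hence, for any deterministic vector $\varphi$ with mean $\bar\varphi$,

$$\mathbb ES\varphi=\sigma(\varphi-\bar\varphi),\qquad \mathbb E\langle\varphi,S\varphi\rangle\le\sigma\|\varphi\|^2,\qquad \mathbb E\|(S-\mathbb ES)\varphi\|_{-1}^2\le6\sigma g\|\varphi\|^2. \tag{11}$$

### 3.2 Many links — propagation failure

**Theorem 1.** *Suppose that $w(0)$ and $z(0)/\sqrt\varepsilon$ each satisfy $\|\cdot\|_\infty\le K$ and $h\sum_i|\cdot|\le K$. There are $C$ and $L_0$, depending only on $\beta$ and $K$, such that the following holds for $L\ge L_0$ and*

$$n_*=\lceil C(L+N/D)\rceil .$$

*With probability at least $1-2^{-\lfloor n/n_*\rfloor}$, no node is excited at any time $t\ge1$, and the solution converges to the rest state.*

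The initial state may be a stimulus, or a pulse of the unperturbed ring as in [4].

The proof uses only the resolvent of the network applied to the initial state. Long stretches without shortcuts elsewhere on the ring therefore do not matter. Set $B=A+a$, $\|\varphi\|_B^2=\langle\varphi,B\varphi\rangle$ and

$$\Gamma=\langle w,B^{-1}w\rangle+\varepsilon^{-1}\langle z,B^{-1}z\rangle .$$

**Lemma 3.** *There are $\gamma,\gamma'>0$, depending only on $\beta$, such that for every set of shortcuts:*

1. *If $\Gamma(0)+\|w(0)\|_B^2\le\gamma$, then $|w|<\delta$ for all $t\ge0$, and $(w,z)\to0$.*
2. *If $|w(0)|,|z(0)|\le K$, then $\Gamma(1)+\|w(1)\|_B^2\le C(\beta,K)\,\Gamma(0)$.*
3. *If $E\le\gamma'$ at some time, then $(w,z)\to0$.*

*Proof.* Let $(w^\circ,z^\circ)$ solve the linear system $\dot w=-Bw-z$, $\dot z=\varepsilon w$ with the same initial state. In an eigenmode of $B$ with eigenvalue $\lambda$, the quantity $\mathcal E=w^2+z^2/\varepsilon$ obeys $\dot{\mathcal E}=-2\lambda w^2$. Thus $|z|\le\sqrt{\mathcal E(0)}$, and

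$$|w(t)|\le e^{-\lambda t}|w(0)|+\sqrt{\mathcal E(0)}/\lambda .$$

Summing over modes shows that $\Gamma$ does not increase along the linear flow, and that

$$\int_0^\infty\|w^\circ\|^2dt\le\frac{\Gamma(0)}2,\qquad \|w^\circ(t)\|_B^2\le2\|w(0)\|_B^2+2\Gamma(0),\qquad \|w^\circ(1)\|_B^2\le4\Gamma(0). \tag{12}$$

The remainder $(y,\zeta)=(w-w^\circ,z-z^\circ)$ solves the linear system with forcing $P(w)$ and zero initial state. Multiplying its equations by $By$ and $B\zeta/\varepsilon$ gives

$$\|y(t)\|_B^2+\frac{\|\zeta(t)\|_B^2}{\varepsilon}+a^2\int_0^t\|y\|^2\le I(t):=\int_0^t\|P(w)\|^2. \tag{13}$$

*Part 1.* As long as $|w|\le\delta$, Eqs. (3), (12) and (13) yield $\sqrt I\le\frac a2\sqrt{\Gamma(0)/2}+\frac12\sqrt I$. Hence $I\le a^2\Gamma(0)/2$, and (7) gives $\|w\|_\infty^2\le C\|w\|_B^2\le C'\gamma$. For small $\gamma$ the level $\delta$ is never reached.

Equation (5) now gives $\dot E\le-a\|w\|^2$. The only solution with $w\equiv0$ is the rest state, so LaSalle's invariance principle gives convergence.

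*Part 2.* By (4), $|w|\le Ke^2$ for $t\le1$, so $|P(w)|\le C|w|$. Then $I(t)\le C\Gamma(0)+C\int_0^tI$, and Gronwall's inequality gives $I(1)\le C\Gamma(0)$. The claim follows from (12) and (13).

*Part 3.* By (5), $E\le e^2\gamma'$ on the following unit time interval, and the integral of $\|w\|_B^2$ over it is at most $C\gamma'$. Since $\Gamma\le E/a$, part 1 applies at some time in this interval. ∎

*Proof of Theorem 1.* By parts 1 and 2, it suffices that $\Gamma(0)\le\gamma_K$ for a certain $\gamma_K>0$.

If $\bar\varphi=0$, then $\sigma\varphi=S\varphi-(S-\mathbb ES)\varphi$. The Cauchy–Schwarz inequality gives, for every $\psi$,

$$\sigma^2\langle\varphi,\psi\rangle^2\le\Big(\langle\varphi,S\varphi\rangle+\|(S-\mathbb ES)\varphi\|_{-1}^2\Big)\langle\psi,(1+A)\psi\rangle .$$

This is a trial-current bound in the sense of Thomson's principle. Taking $\psi=(1+A)^{-1}\varphi$ and using (11), we obtain

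$$\mathbb E\langle\varphi,(1+A)^{-1}\varphi\rangle\le\Big(\frac1\sigma+\frac6\rho\Big)\|\varphi\|^2=\frac{N/D+6L}{2n}\,\|\varphi\|^2. \tag{14}$$

We have $B^{-1}\le\max(1,1/a)(1+A)^{-1}$ and $E(0)\le2K^2$. The constant mode contributes at most $2K^2/(aL)$ to $\Gamma(0)$. For suitable $C$ and $L_0$, Markov's inequality therefore shows that $n_*$ shortcuts achieve $\Gamma(0)\le\gamma_K$ with probability at least $1/2$.

Adding a shortcut increases $B$ and so cannot increase $\Gamma(0)$. The $n$ shortcuts contain $\lfloor n/n_*\rfloor$ independent groups of size $n_*$, and one successful group suffices. ∎

### 3.3 Few links, high $g$ — propagation through junctions

For $g\ge1$ we have $N/D=L/g\le L$, so $n_*$ is of order $L$. This includes the continuum limit of [4], in which $D\to\infty$ at fixed $R$. We now show that this order is correct.

The shortcut ends cut the ring into *segments*. We regard each shortcut as a *junction* at which four segments meet.

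**Theorem 2.** *Let $\beta<\sqrt3$ satisfy (9), and fix a wide stimulus. There are $\varepsilon_0,g_0>0$ such that for every $\vartheta>0$ one can find $\rho_0,\alpha,n_1>0$ with the following property. If*

$$\varepsilon\le\varepsilon_0,\qquad g\ge g_0,\qquad n_1\le n\le\rho_0L/2,$$

*then, with probability at least $1-\vartheta$, there are at least $n^\alpha$ segments each of which contains an excited node at some time $t\ge\alpha\rho^{-1}\ln n$. None of the constants depends on $N$, $R$, $D$ or $\varepsilon$.*

In particular, $f_T\ge1-\vartheta$ for any prescribed $T$ once $n$ is large.

Here $\varepsilon$ stays fixed while the travel time diverges, so the inhibitor cannot be neglected globally. We instead construct a set of front-like states to which the solution returns again and again.

#### 3.3.1 Propagation along a route

Let $\Omega$ be a set of nodes and $\partial\Omega$ the set of its outside neighbors. Assume that both, together with the ring arcs of radius 1 around the nodes of $\Omega$, lie in a tree formed by segments and junctions.

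A *route* is a path of segments $e_0,\dots,e_k$ in this tree, joined at junctions $o_1,\dots,o_k$. The segment $e_0$ contains the origin, and arc length $s$ is measured from there. We assume that $\Omega$ contains every segment meeting $o_1,\dots,o_k$. These segments, and both parts of $e_0$, are assumed to have length at least $\ell$.

Choose a smooth nondecreasing function $d$ along the route as follows:

- At distance at least 2 from all junctions, $d=s$.
- Within distance 1 of a junction $o$, including the two terminal ones, $d=s(o)$.
- Its first two derivatives are bounded by an absolute constant.

On each side branch, let $d$ keep the value it has where the branch leaves the route.

Then $d$ agrees at both ends of every shortcut, so $S$ annihilates every function of $d$. By section 2.2 we can fix $\mu\in(0,1/2]$, depending only on $a$, such that for $g\ge1$

$$\Phi_\xi=Ke^{-\mu(d-\xi)}\quad\text{satisfies}\quad -A\Phi_\xi\le\tfrac a4\Phi_\xi\ \text{ in }\Omega. \tag{15}$$

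Given $\eta\in(0,1)$, we call a state a *front at $\xi$* if

$$-\eta\Phi_\xi\le w\le\Phi_\xi,\qquad |z|\le\tfrac a8\eta\,\Phi_\xi\qquad\text{in }\Omega,$$

and if the stretch $[\xi-\ell_0,\xi]$ of the route lies in one segment and carries $w\ge2\beta$.

**Lemma 4.** *Assume (9) and fix $K\ge6\beta e^{\mu(b+1)}$. The following holds for all sufficiently small $\eta$, whenever $\varepsilon\le\eta^2$ and $g,\ell\ge1/\eta$. Suppose that the state is a front at $\xi\in[0,s(o_k)]$, and that $|w|\le\eta\Phi_\xi$ on $\partial\Omega$ during the next $1/\eta$ time units. Then within this time the state becomes a front at some $\xi'\in[\xi+1,\xi+1/(2\eta)]$.*

*Proof.* Suppose there is a sequence of counterexamples with $\eta\to0$. Shift time and arc length so that each starts at $t=0$ with $\xi=0$, and write $\Phi=\Phi_0$.

*Step 1: bounds.* Fix $T$. As long as $|z|\le a\eta\Phi/4$, Eqs. (3) and (15) show that $-\eta\Phi$ is a subsolution and that $e^{(1+a)t}\Phi$ and $3\beta+\Phi$ are supersolutions. During this time $z$ changes by at most $\eta^2Te^{(1+a)T}\Phi$, which is less than $a\eta\Phi/8$ for small $\eta$. Hence, in $\Omega$ and for $t\le T$,

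$$-\eta\Phi\le w\le\min\big(e^{(1+a)t}\Phi,\ 3\beta+\Phi\big),\qquad |z|\le\tfrac a4\eta\,\Phi. \tag{16}$$

*Step 2: the limit equation.* Along a subsequence, the nearest junction either recedes to infinity or converges to a fixed position. All other junctions recede. The limiting domain is thus the line or the star.

Let $\chi$ be a smooth cutoff on this domain, constant near the junction. Then

$$\langle\chi^2w,Aw\rangle=\langle\chi w,A\chi w\rangle-g\sum_{\rm links}(\chi_i-\chi_j)^2w_iw_j .$$

The last term is bounded, by (16) and $Dqh^2=1$. Testing (2) with $\chi^2w$ therefore bounds $\int_0^T\langle\chi w,A\chi w\rangle$. Next,

$$(A\chi w-\chi Aw)_i=(A\chi)_iw_i-D\sum_j\mathcal A_{ij}(\chi_i-\chi_j)(w_i-w_j).$$

This is bounded in $L^2$ of space and time, by Cauchy–Schwarz and the previous estimate for a wider cutoff. So $y=\chi w$ has $\dot y+Ay$ bounded in $L^2$. Multiplying by $t\dot y$ gives

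$$\sup_{t\le T}\,t\,\langle y,Ay\rangle+\int_0^Tt\|\dot y\|^2dt\le C .$$

By (7) and $g\to\infty$, the solutions are asymptotically equicontinuous in space for $t>0$. The bound on $\dot y$ then gives the same in time. The difference of $w$ across the shortcut is $O((gt)^{-1/2})$.

A diagonal subsequence therefore converges, locally uniformly for $t>0$, to a function $W\ge0$ that is continuous at the junction. Now test (2) with smooth functions that are constant near the junction. The shortcut term vanishes, $Rh\to0$, and $z\to0$ locally. We obtain the weak form of (8), including the derivative condition at the junction. The initial value is a weak limit of $w(0)$, so it is at least $2\beta$ on $[-\ell_0,0]$.

*Step 3: return to a front.* Lemma 1 applies to $W$. By (16), Lemma 2 then applies on the forward half-line of the route, beyond any junction. Fix $(T,X)$ as in (10), with $X$ so large that $[X-\ell_0,X]$ lies in this half-line and

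$$\Phi_X\ge2\Phi,\qquad \Psi:=\delta e^{-\mu(d-X-b)}\ge\Phi,\qquad Ke^{1+a-\mu X}\le\delta/2 .$$

For late members of the subsequence, $w(T)\ge2\beta$ on $[X-\ell_0,X]$. On the strip $X+b\le d\le X+b+1$ we also have $w\le\delta/2\le\Psi$ for all $t\le T$. This follows from (16) for $t\le1$, and from the convergence to $W$ afterwards.

Beyond the strip, $\Psi\le\delta$, and

$$-A\Psi+f(\Psi)-z\le\big(\tfrac a4-\tfrac a2+\tfrac a4\big)\Psi=0 .$$

Moreover $w\le\Phi\le\Psi$ initially and on $\partial\Omega$. Comparison gives $w(T)\le\Psi\le\Phi_X$ for $d>X+b+1$.

For $d\le X+b+1$ we have $\Phi_X\ge6\beta$, so $w\le3\beta+\Phi\le\Phi_X$. The lower bound on $w$ and the bound on $z$ follow from (16) and $\Phi_X\ge2\Phi$.

The state at time $T$ is thus a front at $X$. Since $T$ and $X$ are fixed while $\eta\to0$, this is a contradiction. ∎

#### 3.3.2 Routes in the random network

*Proof of Theorem 2.* Choose $K$ as in Lemma 4 and so large that $\varphi\le K\min(1,e^{-\mu x})$. Fix a small $\eta$ for which the lemma holds and the support of $\varphi$ lies within distance $1/\eta-2$ of the origin. Put $\varepsilon_0=\eta^2$ and $g_0=1/\eta$. The stimulus is then a front at $0$ for every route that leaves the origin to the right.

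We use the branching description of small-world networks, as in [14].

*Segment lengths.* Generate the shortcut ends as uniform points on the circle, rounded to the nearest nodes. Together with the origin, the unrounded points cut the circle into $2n+1$ arcs of lengths $LY_i/\sum_jY_j$. The $Y_i$ are independent standard exponential variables. The pairing of the ends is uniform and independent of them.

For small $\theta>0$, call an arc *good* if $\theta\le Y_i\le1/\theta$. Call $e_0$ good if both its arcs are good. Arcs are bad independently, with probability $p\le2\theta$.

Put $\ell=\theta/(4\rho)$ and $\rho_0=\theta\eta/4$, so that $\ell\ge1/\eta$. With probability tending to one as $n\to\infty$, we have $n\le\sum Y_j\le4n$. Every good arc then has rounded length between $\ell$ and $9\ell/\theta^2$.

*Tree structure.* Give the two ends of $e_0$ depth 1, and let $J=\lfloor\frac14\log_3n\rfloor$. Exploring the junctions to depth $J$ reveals $O(3^J)$ pairings. Each creates a cycle with probability $O(3^J/n)$. The explored part is therefore a tree with probability $1-O(n^{-1/2})$.

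Given this, the probability that some path from depth 1 to depth $J$ has at least half of its segments bad is at most $2(6\sqrt p)^{J-1}$. This tends to zero if $p<1/36$. We discard these exceptional events.

*The boundary stays quiet.* At each junction of the network, let $\Lambda$ be $\ell$ times the least number of good segments on a path from an end of $e_0$. It is equal at the two ends of a bad segment, and differs by at most $\ell$ across a good one.

Extend $\Lambda$ as a constant on $e_0$ and on bad segments. On the other segments interpolate it with bounded first and second derivatives, keeping it constant within distance 1 of the ends. Then $-Ae^{-\Lambda}\le Ce^{-\Lambda}$, and (4) gives

$$|w|\le Ke^{C_1t-\Lambda} \tag{17}$$

on the whole network, with an absolute constant $C_1$.

Junctions of depth at least $J$ have $\Lambda\ge(J-1)\ell/2$. For large $n$, the set $\Omega=\{\Lambda<J\ell/3\}$ thus satisfies the tree assumption of section 3.3.1.

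*Counting routes.* Call a junction *open* if its three outgoing segments are good. With probability $1-O(p)$, the segment $e_0$ is good and its right end is open.

The open junctions reached from there through open junctions form a Galton–Watson process. Its offspring law is ${\rm Bin}(3,(1-p)^3)$, with mean $M=3-O(p)$ and variance $O(p)$. The number at depth $k<J$, divided by $M^{k-1}$, has mean one and variance $O(p)$, uniformly in $k$. By Chebyshev's inequality there are, with probability $1-O(p)$, at least $2^{k-2}$ routes with open junctions $o_1,\dots,o_k$ and distinct last segments.

We fix $\theta$ so small that these $O(p)$ losses total at most $\vartheta/2$. For large $n_1$ the events discarded earlier also have probability at most $\vartheta/2$.

*Following a route.* On each such route $s\le s_*:=9(k+1)\ell/\theta^2$. At most $s_*$ applications of Lemma 4 carry the front beyond $o_k$, in a total time of at most $s_*/\eta$. By (17), the hypothesis on $\partial\Omega$ holds throughout if

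$$e^{C_1s_*/\eta-J\ell/3}\le\eta\, e^{-\mu s_*}.$$

This is true for $k=\lfloor c_1J\rfloor$ and large $n$, with a small constant $c_1$ that does not depend on $\ell$. For such $k$ the route and its adjacent segments lie in $\Omega$.

Each of the $2^{k-2}$ last segments therefore becomes excited. On them $\Lambda\ge(k-1)\ell$, so by (17) this happens no earlier than $[(k-1)\ell-\ln(K/\beta)]/C_1$. Since $k$ is proportional to $\ln n$ and $\ell=\theta/(4\rho)$, the theorem follows for small $\alpha$. ∎

## 4 Mean-field limit

### 4.1 Low $g$ — the mean-field equation

The equation proposed in [4] has a global feedback of the kind studied in [15]. In our variables it reads

$$W_t=W_{xx}+f(W)-Z+\sigma(\overline W-W),\qquad Z_t=\varepsilon W. \tag{18}$$

The coefficient used in [4] is $2n/(qL)$. This equals $h\sigma$: the sum over nodes is replaced there by an integral without the factor $1/h$. With the coefficient $\sigma=2nD/N$, Eq. (18) is the true limit when individual links are weak, that is, for $R\le D\ll R^3$.

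**Theorem 3.** *Fix $\beta,\varepsilon,\sigma,L,T$ and a smooth periodic initial state. As $g\to0$, the solutions of (2) and (18) satisfy*

$$\mathbb E\sup_{t\le T}\Big(\|w-W\|^2+\|z-Z\|^2/\varepsilon\Big)=O(g).$$

*Proof.* Let $(W,Z)$ be any deterministic pair with the given initial state and $\dot Z=\varepsilon W$. Define its residual on the nodes by

$$r=\dot W+A_0W+\sigma(W-\overline W)-f(W)+Z .$$

Let $\mathcal D=\|w-W\|^2+\|z-Z\|^2/\varepsilon$. Since $S\ge0$ and $f'\le1$,

$$\tfrac12\dot{\mathcal D}\le-\|w-W\|_1^2+2\|w-W\|^2+\|w-W\|_1\,\|r+(S-\mathbb ES)W\|_{-1}.$$

The inequalities of Young and Gronwall give

$$\sup_{t\le T}\mathcal D\le e^{4T}\int_0^T\Big(\|r\|^2+\|(S-\mathbb ES)W\|_{-1}^2\Big)dt. \tag{19}$$

For the smooth solution of (18), section 2.2 gives $r=O(Rh)=O(g)$. The second term has expectation $O(g)$ by (11). ∎

### 4.2 Boundary of wave propagation

In this regime the critical constant can be found explicitly.

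**Theorem 4.** *Fix $\beta$, $\varepsilon$, $\sigma=2nD/N>0$ and a stimulus. Let $g\to0$ and $L\to\infty$ at arbitrary rates.*

1. *If $\sigma>1-\beta^2/4$, the network returns to rest with probability tending to one.*
2. *If $\sigma>1-\beta^2/3$, the same holds provided $\varepsilon\le\varepsilon_0$.*
3. *If $\sigma<1-\beta^2/3$, the stimulus is wide for the cubic $f(w)-\sigma w$, and $\varepsilon\le\varepsilon_0$, then $f_T\to1$ for every $T$.*

*Here $\varepsilon_0>0$ depends only on $\beta$, $\sigma$ and the stimulus.*

*Proof.* Put $f_\sigma(w)=f(w)-\sigma w$, and consider on the line

$$W_t=W_{xx}+f_\sigma(W)-Z,\qquad Z_t=\varepsilon W. \tag{20}$$

On a fixed time interval, multiply its solution by a wide cutoff and insert the result in (19). The residual due to the cutoff is arbitrarily small. For a fixed cutoff, the remaining residual is $O(g+L^{-1/2})$, and the random term has expectation $O(g)$. Thus the network follows (20) in probability, in the energy norm, on every bounded time interval.

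*Part 1.* Since $\max f(w)/w=1-\beta^2/4$, the energy of (20) obeys $\dot E\le-c_2\|W\|_{H^1}^2$ with $c_2>0$. Hence $E$ is bounded and $\int_0^\infty\|W\|_{H^1}^2dt<\infty$. Moreover,

$$\|P(W)\|_{H^{-1}}\le C\|P(W)\|_{L^1}\le C'\|W\|_{H^1}.$$

From a late time $t_0$ on, split the solution into its linear evolution and a remainder. The linear part tends to zero in energy, by dominated convergence over Fourier modes. The remainder has energy at most $C\int_{t_0}^\infty\|P(W)\|_{H^{-1}}^2dt$, which is arbitrarily small. Thus $E\to0$.

At a large fixed time the network therefore has $E\le\gamma'$ with probability tending to one, and part 3 of Lemma 3 applies.

*Part 2.* We first show that the solution $V\ge0$ of $V_t=V_{xx}+f_\sigma(V)$, $V(0)=\varphi$, tends to zero in $L^2$. By comparison we may assume $\sigma<1-\beta^2/4$. Then $f_\sigma$ is bistable, and its front speed is negative because $a+\sigma>2\beta^2/3$.

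Adding a small positive constant to $f_\sigma$ gives a retreating front that is a supersolution. Its lower state is small and positive, and its upper state exceeds the largest zero of $f_\sigma$. After a finite time, $V$ lies below a translate of this front and below a translate of its mirror image. Hence $V\to0$ uniformly, and then exponentially in $L^2$.

Fix a time $T$ with $\|V(T)\|^2\le\gamma'/8$. Use in (19) the pair $(V,\varepsilon\int_0^tV)$, cut off as above. Its additional residual is $O(\varepsilon)$, and its second component contributes $O(\varepsilon)$ to the energy. For small $\varepsilon$, part 3 of Lemma 3 again applies with probability tending to one.

*Part 3.* Now $a+\sigma<2\beta^2/3$, so Eq. (3) and section 2.3 hold with $a+\sigma$ in place of $a$. The proof of Lemma 4 applies to (20) with $d=x$ and with neither junctions nor boundary. Interior parabolic estimates replace its step 2, and (9) is not needed.

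For small fixed $\varepsilon$, iteration gives fronts at arbitrarily distant positions. They occur at arbitrarily late times, because $W\le Ce^{3t-x}$ as in (4). So for any $T$ there is a time $T'\ge T$ at which $W\ge2\beta$ on an interval of length $\ell_0$. Convergence at time $T'$ implies that some node has $w_i>\beta$, with probability tending to one. ∎

In the limit of a slow inhibitor, the boundary of propagation for weak links is therefore

$$n_c=\Big(1-\frac{\beta^2}{3}\Big)\frac{N}{2D}.$$

For $\beta=1.1$ this is about $0.298\,N/D$. For the same $\beta$ and every $\varepsilon\le1$, including $\varepsilon=0.04$, part 1 gives failure at $n=0.35\,N/D$.

## 5 Conclusion

We have shown that of the order of $N/\sqrt{qD}+N/D$ random links suffice to extinguish a localized excitation, uniformly in the network size, the coupling range and the coupling strength $D\ge R$.

For $D\gg q$, each link acts as a junction. For a slow inhibitor the transition then lies between two fixed multiples of $L=N/\sqrt{qD}$, independently of $R$. This is the scaling with $n/L$ observed in [4], and the estimate (1) exceeds it by a factor of order $q$.

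For $D\ll q$, the links act as a mean field of strength $2nD/N$. The critical strength tends to $1-\beta^2/3$ as $\varepsilon\to0$. Here Eq. (1) is too large by a factor of order $\sqrt{qD}$.

Several questions remain open. The constants in Theorems 1 and 2 depend on the initial excitation, and we have not evaluated them, so these theorems give the scaling rather than a numerical transition point for a given small $R$. The propagation results start from a stimulus and need a small $\varepsilon$; we have not shown that $\varepsilon=0.04$ is small enough. They give activity for times that diverge with the network size, not for infinite time on one finite network. Finally, we have no matching lower bound for $g$ of order one, and the saltatory regime of small $D$ is not covered.
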